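# An elementary proof of the fractal Weyl bound for skew extensions of expanding maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arnoldi proved a fractal Weyl upper bound for the Ruelle resonances of U(1) and SU(2) extensions of smooth expanding circle maps. We give a short proof that uses no microlocal analysis. Its tools are Cauchy's estimates, Taylor's formula and Hadamard's determinant inequality. One argument covers both groups, and also the symmetric powers of U(d) for every d.

## 1. Introduction

### The theorem

Let $E$ be a smooth map of $S^1=\mathbb R/\mathbb Z$ of degree $k$ with $E'>1$, and put $\theta=1/\min E'<1$. Let $\tau:S^1\to \mathrm U(d)$ be smooth. On functions $\psi:S^1\to \mathrm{Sym}^N\mathbb C^d$ define
$$F_N\psi(x)=\tau(x)^{\otimes N}\,\psi(Ex).$$

The essential spectral radius of $F_N$ on the Sobolev space $H^{-\mu}$ tends to $0$ as $\mu\to\infty$, and the eigenvalues outside that radius do not depend on $\mu$ (Ruelle [R]; see [F, Theorem 1] and [A, Theorem 1]). These eigenvalues are the *resonances*. We use this fact only to define them. Let $\mathcal R_N(\varepsilon)$ be the number of resonances of modulus at least $\varepsilon$, counted with algebraic multiplicity.

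Put $X=S^1\times\mathbb{CP}^{d-1}$. We measure distance in $\mathbb{CP}^{d-1}$ by the angle between lines, and we use the maximum metric on products. The *canonical map* is the $k$-valued map of $X\times\mathbb R$ given by
$$(x,[z],\xi)\longmapsto\bigl(y,\ [\tau(y)z],\ E'(y)\xi+h(y,z)\bigr),\qquad Ey=x,\tag{1}$$
where $|z|=1$ and $h(y,z)=-i\,z^*\tau(y)^*\tau'(y)z\in\mathbb R$. The *trapped set* $K$ consists of the points that have at least one bounded forward orbit.

Put $\Lambda=\frac{\theta}{1-\theta}\max|h|$. If $|\xi|>\Lambda$, each step of (1) multiplies $|\xi|-\Lambda$ by at least $1/\theta$. So $K$ is the intersection, over $n$, of the compact sets of points having an orbit of length $n$ in $\{|\xi|\le\Lambda\}$. Any larger constant in place of $\Lambda$ gives the same intersection, and this is the definition used in [A].

Let $M(\delta)$ be the largest cardinality of a $\delta$-separated subset of $K$. The upper Minkowski dimension of $K$ is
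$$\dim K=\limsup_{\delta\to0}\frac{\log M(\delta)}{\log(1/\delta)}.$$
By Lemma 1(b) below, $K$ projects onto $X$. Hence $2d-1\le\dim K\le 2d$.

**Theorem.** *For every $0<\varepsilon<1$ and $0<\eta<\frac12$ there is a constant $C$ such that, for all large $N$,*
$$\mathcal R_N(\varepsilon)\le C\,M\bigl(N^{-1/2-\eta}\bigr).$$
*Consequently $\mathcal R_N(\varepsilon)=O\bigl(N^{\frac12\dim K+\gamma}\bigr)$ for all $\varepsilon,\gamma>0$.*

This contains Arnoldi's main theorem [A, Theorem 5] in full.

* **U(1).** Take $d=1$, $N=\nu$ and $\tau=e^{i\Omega}$. Then $h=\Omega'$, and (1) is his canonical map. The operator for $-\nu$ is the complex conjugate of the operator for $\nu$, so it has the same count.
* **SU(2).** Take $d=2$ and $N=2j$. The spin $j$ representation is $\mathrm{Sym}^N\mathbb C^2$, the sphere is $\mathbb{CP}^1$, and the coherent states are $|\mathbf n\rangle=z^{\otimes N}$. His canonical map is (1) with $h$ replaced by $-\frac ij\langle\mathbf n|\hat\tau_j^{-1}\hat\tau_j'|\mathbf n\rangle=2h$. His trapped set is therefore the image of $K$ under $\xi\mapsto2\xi$, which has the same dimension.

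### Previous work

To my knowledge, [A] contains the only previous proof of this bound. It follows the semiclassical approach of Sjöstrand [S] and Faure [F], and it uses:

* the pseudodifferential calculus and Egorov's theorem for symbols varying at scales close to $N^{-1/2}$;
* the coherent-state quantization of the sphere and its composition theorem;
* an $N$-dependent escape function, controlled by a topological pressure estimate;
* a Weyl law for the resulting pseudodifferential operators, and a passage from singular values to eigenvalues.

Later results for open partially expanding maps [AFW] and Anosov flows [FT] are also microlocal. More direct arguments exist in other settings. They use holomorphic dynamics [GLZ] or the explicit Fourier structure of baker's maps [DJ, L], and neither is available here.

### What is new

The contribution is the proof. The extension to $d>2$ comes at no extra cost.

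We iterate the transpose of $F_N$ a number of times proportional to $\log N$. On a cell slightly smaller than $N^{-1/2}$, each term of the iterate is a plane wave with frequency in $K$ times a slowly varying amplitude. Replacing the amplitudes by Taylor polynomials leaves only $O(M(\delta))$ coefficients, where $\delta$ is the size of the cell. The error is smaller than any prescribed power of $N$, so all the other estimates can be crude. One determinant inequality then counts the eigenvalues.

No quantization, escape function or norm adapted to $K$ is needed. The analysis on the sphere reduces to the inequality $(1+4/N)^{N/2}\le e^2$.

Several ingredients have precedents. Approximating transfer operators by local Taylor polynomials goes back to Ruelle [R], and cells that shrink with the frequency appear in [GLZ]. The idea that a logarithmic iterate has small effective rank is the heuristic of Schomerus and Tworzydło [ST]; see [N], and [DJ] for a rigorous version for baker's maps. Lemma 1 is a standard distortion estimate, also used in [A, §5.2], and we prove it here. Section 5 is a finite-dimensional form of Weyl's inequality, using an Auerbach basis.

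## 2. The transposed operator and its branches

Identify a linear form $\ell$ on $\mathrm{Sym}^N\mathbb C^d$ with the polynomial $z\mapsto\ell(z^{\otimes N})$. The transpose of $F_N$ then acts on functions $u(x,z)$ that are homogeneous polynomials of degree $N$ in $z\in\mathbb C^d$. By a change of variables, it is
$$Lu(x,z)=\sum_{Ey=x}\frac{u(y,\tau(y)z)}{E'(y)}.$$
Transposition preserves isolated eigenvalues and their algebraic multiplicities, and $H^\mu\subset C^s$ for $\mu\ge s+1$. This gives the following.

> $(*)$ For every $s$, there is an $L$-invariant space of $C^s$ functions, of dimension $\mathcal R_N(\varepsilon)$, on which all eigenvalues of $L$ have modulus at least $\varepsilon$.

Lift $E$ to a diffeomorphism $\tilde E$ of $\mathbb R$. For a word $w=w_1w_2\dots$ in the letters $0,\dots,k-1$, define functions of $x\in\mathbb R$ by
$$\phi_0(x)=x,\quad \phi_m=\tilde E^{-1}(\phi_{m-1}+w_m),\qquad A_0=I,\quad A_m=\tau(\phi_m)A_{m-1}.$$
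We suppress $w$ in the notation and extend finite words by zeros. Then
$$L^nu(x,z)=\sum_{|w|=n}\phi_n'(x)\,u\bigl(\phi_n(x),A_n(x)z\bigr).\tag{2}$$
For $b=(x,[z])\in X$ with $|z|=1$, put
$$K_b=\{\xi:(b,\xi)\in K\},\qquad \sigma_n(b)=i\,z^*A_n(x)^*A_n'(x)z\in\mathbb R.$$

**Lemma 1.** *The following hold uniformly in $w$, $n$ and $b$.*

*(a) For each $l\ge1$, $|\phi_n^{(l)}|\le C_l\theta^n$ and $\|A_n^{(l)}\|\le C_l$.*

*(b) There is $\xi\in K_b$ with $|\xi-\sigma_n(b)|\le\Lambda\theta^n$.*

*Proof.* Differentiating the recursions gives
$$\phi_n'=\exp\Bigl(-\sum_{m=1}^n\log E'(\phi_m)\Bigr),\qquad
A_n'=A_n\sum_{m=1}^n\phi_m'\,A_{m-1}^*\,(\tau^*\tau')(\phi_m)\,A_{m-1}.\tag{3}$$

(a) We have $0<\phi_n'\le\theta^n$ and $\|A_n\|=1$. Suppose the bounds on all $\phi_m$ hold in orders $1,\dots,l$. Then the derivatives of $\log E'(\phi_m)$ of these orders are $O(\theta^m)$, which is summable. Differentiating the first formula $l$ times gives $\phi_n^{(l+1)}=O(\phi_n')$.

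Likewise, suppose all $A_m$ have uniformly bounded derivatives up to order $l\ge 0$. Then the $m$-th summand in the second formula is $O(\theta^m)$ in $C^l$, so $A_n^{(l+1)}$ is uniformly bounded.

(b) By (3),
$$\sigma_n=-\sum_{m=1}^n\phi_m'\,h(\phi_m,A_{m-1}z).$$
Since $\phi_m'\le\theta^{m-n}\phi_n'$ for $m\ge n$, the limit $\xi=\lim\sigma_n$ exists and $|\xi-\sigma_n|\le\Lambda\phi_n'\le\Lambda\theta^n$. Since $E'(\phi_n)=\phi_{n-1}'/\phi_n'$, the points
$$\bigl(\phi_n,\ [A_nz],\ (\xi-\sigma_n)/\phi_n'\bigr),\qquad n\ge0,$$
form an orbit of (1) starting at $(b,\xi)$. This orbit is bounded, so $\xi\in K_b$. ∎

## 3. One branch on one cell

Fix $\varepsilon$, $\eta$ and an integer $s\ge1$, to be chosen in (7). From now on, constants may depend on $E,\tau,\varepsilon,\eta,s$ and on nothing else, and $N$ is large. Put
$$\delta=N^{-1/2-\eta},\qquad n=\text{the least integer with }\theta^n\le\delta .$$
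On functions $u(x,z)$ as above that are $C^s$ in $x$, we use the norm
$$\|u\|=\max_{0\le l\le s}\ \sup_{x,\ z\ne0}\ \frac{|\partial_x^lu(x,z)|}{N^l\,|z|^N}.$$

For $b=(x_0,[z_0])\in X$ with $|z_0|=1$, define the *cell*
$$Q_b=\{p=(t,\zeta)\in\mathbb R\times z_0^\perp:\ |t|\le\delta,\ |\zeta|\le2\delta\}.$$
The point $p$ stands for $(x_0+t,\,z_0+\zeta)$. Since $\tan\delta\le2\delta$, these points cover the $\delta$-ball around $b$ in $X$. When $d=1$, the variable $\zeta$ and the variable $v$ below are absent.

Call a function on $Q_b$ *slow* if, for $0\le q\le s$, its derivatives of order $q$ in the $2d-1$ real coordinates of $p$ are $O(N^{q/2})$. Products and exponentials of slow functions are slow.

**Lemma 2.** *Let $\|u\|\le1$, let $w$ be a word of length $n$, and let $\xi\in\mathbb R$ satisfy $|\xi-\sigma_n(b)|\le(\Lambda+1)\delta$. On $Q_b$, the term of (2) indexed by $w$ equals $e^{-iN\xi t}a(p)$ with $a$ slow.*

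*Proof.* Write $\phi(t)=\phi_n(x_0+t)$, $A(t)=A_n(x_0+t)$ and $z_1=A(0)z_0$. The function
$$c(p)=z_1^*A(t)(z_0+\zeta)$$
has bounded derivatives by Lemma 1(a). It satisfies $c(0,\zeta)=1$ because $A(0)$ is unitary, and $\partial_tc(0)=-i\sigma_n(b)$. In particular $c=1+O(\delta)$. So with $g=\log c$ we can write
$$A(t)(z_0+\zeta)=e^{g(p)}\bigl(z_1+v(p)\bigr),\qquad v(p)\perp z_1 .$$
The functions $g$ and $v$ vanish at $0$ and have bounded derivatives, and $dg(0)=-i\sigma_n(b)\,dt$. By the homogeneity of $u$,
$$a(p)=\phi'(t)\cdot e^{G(p)}\cdot u\bigl(\phi(t),z_1+v(p)\bigr),\qquad G=N(g+i\xi t).$$
We check that each of the three factors is slow. The first is slow by Lemma 1(a).

For the second, $G(0)=0$, $dG(0)=O(N\delta)$, and all derivatives of $G$ of order at least $2$ are $O(N)$. Hence on $Q_b$ we have $dG=O(N\delta)=O(N^{1/2})$ and $G=O(N\delta^2)=O(1)$. So $G$ and $e^G$ are slow.

For the third, let $U(y,v)=u(y,z_1+v)$, which is holomorphic in $v\in z_1^\perp$. For $|v|\le2N^{-1/2}$ and $l\le s$, Pythagoras' theorem gives
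$$|\partial_y^lU|\le N^l|z_1+v|^N\le N^l(1+4/N)^{N/2}\le e^2N^l .$$
By Cauchy's estimates,
$$\partial_y^l\partial_v^\beta U=O\bigl(N^{l+|\beta|/2}\bigr)\qquad\text{for }|v|\le N^{-1/2}.$$
This range contains $v(p)=O(\delta)$.

By the chain rule, a derivative of order $q\le s$ of $U(\phi(t),v(p))$ is a sum of boundedly many terms. Each term is the product of

* one derivative $\partial_y^l\partial_v^\beta U$ with $l+|\beta|\le q$;
* $l$ derivatives of $\phi$, each of size $O(\theta^n)=O(N^{-1/2})$;
* $|\beta|$ derivatives of components of $v$, each of size $O(1)$.

Each term is therefore $O(N^{(l+|\beta|)/2})=O(N^{q/2})$. ∎

## 4. Taylor expansion

**Lemma 3.** *Let $r=s^{2d-1}M(\delta)$. There is a subspace $W$ of codimension at most $r$ such that*
$$\|L^nu\|\le Ck^n\|u\|\ \ \text{for all }u,\qquad\quad \|L^nu\|\le Ck^nN^{-\eta s}\|u\|\ \ \text{for }u\in W.\tag{4}$$

*Proof.* Choose a maximal $\delta$-separated set $B\subset X$. For each $b\in B$, choose a maximal $\delta$-separated set $\Xi_b\subset K_b$. The pairs $(b,\xi)$ with $b\in B$ and $\xi\in\Xi_b$ form a $\delta$-separated subset of $K$, so there are at most $M(\delta)$ of them.

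For each $b\in B$ and each word $w$ of length $n$, use Lemma 1(b) to choose $\xi(b,w)\in\Xi_b$ within $(\Lambda+1)\delta$ of $\sigma_n(b)$. This choice does not depend on $u$. By Lemma 2,
$$L^nu=\sum_{|w|=n}e^{-iN\xi(b,w)t}\,a_{b,w}\qquad\text{on }Q_b,\tag{5}$$
where $a_{b,w}$ depends linearly on $u$ and is slow when $\|u\|\le1$.

The cells $Q_b$, $b\in B$, cover $X$, and $|z_0+\zeta|\ge1$. So $\|L^nu\|$ is at most the supremum of $N^{-l}|\partial_t^lL^nu|$ over these cells and over $l\le s$. Since $|\xi(b,w)|\le\Lambda$, Leibniz's rule applied to the $k^n$ terms of (5) gives the first bound in (4).

Let $T_{b,w}$ be the Taylor polynomial of $a_{b,w}$ at $0$, of total degree at most $s-1$ in the real coordinates of $p$. It has at most $s^{2d-1}$ coefficients. Define $W$ by the equations
$$\sum_{w:\ \xi(b,w)=\xi}T_{b,w}=0\qquad\text{for all }b\in B,\ \xi\in\Xi_b .$$
These are at most $r$ linear conditions on $u$. For $u\in W$, formula (5) remains true with $a_{b,w}-T_{b,w}$ in place of $a_{b,w}$. For $\|u\|\le1$ and $l\le s$, Taylor's formula gives, on $Q_b$,
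$$|\partial_t^l(a_{b,w}-T_{b,w})|\le CN^{s/2}\delta^{s-l}=CN^{-\eta s}\delta^{-l}\le CN^{-\eta s}N^l,$$
since $\delta\ge1/N$. Leibniz's rule now gives the second bound in (4). ∎

## 5. Proof of the theorem

Suppose that $\mathcal R_N(\varepsilon)\ge2r$. Triangularizing $L$ on the space in $(*)$, we obtain an invariant subspace $V$ of dimension exactly $2r$ on which all eigenvalues have modulus at least $\varepsilon$. Then $\dim(V\cap W)\ge r$.

Among the bases of $V$ made of vectors of norm $1$, choose one whose determinant, relative to a fixed basis, has the largest modulus. By Cramer's rule, every coordinate of any $u\in V$ in this basis has modulus at most $\|u\|$. So the Euclidean norm $|u|_2$ of the coordinates satisfies
$$(2r)^{-1/2}\|u\|\le|u|_2\le(2r)^{1/2}\|u\|.$$
Thus the bounds (4) hold on $V$ for the norm $|\cdot|_2$, with an extra factor $2r$.

Take an orthonormal basis of $(V,|\cdot|_2)$ whose first $r$ vectors lie in $W$. Hadamard's inequality bounds a determinant by the product of the lengths of its columns, so
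$$\varepsilon^{2rn}\le\bigl|\det(L^n|_V)\bigr|\le\bigl(2rCk^nN^{-\eta s}\bigr)^r\,\bigl(2rCk^n\bigr)^r .$$
Taking $r$-th roots gives
$$N^{\eta s}\le 4C^2r^2\,(k/\varepsilon)^{2n}.\tag{6}$$

Since $K$ is a compact subset of a $2d$-dimensional manifold, $r=O(\delta^{-2d})=O(N^{2d})$. Since $\theta^{n-1}>\delta\ge1/N$, we have $(k/\varepsilon)^{2n}=O(N^\kappa)$, where
$$\kappa=\frac{2\log(k/\varepsilon)}{\log(1/\theta)} .$$
So the right side of (6) is $O(N^{4d+\kappa})$, and this exponent does not depend on $s$. Choose
$$s>(4d+\kappa)/\eta.\tag{7}$$
Then (6) is false for all large $N$. For such $N$ we conclude that
$$\mathcal R_N(\varepsilon)<2r=2s^{2d-1}M\bigl(N^{-1/2-\eta}\bigr),$$
which is the first assertion of the theorem.

Finally, $M(\delta)=O(\delta^{-\dim K-\eta})$, so
$$\mathcal R_N(\varepsilon)=O\bigl(N^{(1/2+\eta)(\dim K+\eta)}\bigr).$$
Since $\eta$ can be arbitrarily small and $\mathcal R_N(\varepsilon)$ is nonincreasing in $\varepsilon$, the second assertion follows. ∎
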